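\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Om}{\Omega}
\newcommand{\hG}{\widehat G}
\newcommand{\ha}{\widehat\alpha}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\newcommand{\tX}{\widetilde X}
\newcommand{\tw}{\mathfrak t}
\newcommand{\ttg}{\tilde{\tilde\Gamma}}
\newcommand{\Sub}{\mathfrak K}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[Twisting maps and central multipliers]
{Twisting maps, central multipliers, and crossed products with
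$\sigma$-trivial primitive ideal space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Echterhoff and Williams determined when the primitive ideal space of a
crossed product by a locally compact abelian group is $\sigma$-trivial for
the dual action. We give a short proof of their theorem, which also removes
the separability hypothesis. We regard a generalized Green twisting map as a
single unitary multiplier of a pulled-back algebra. It differs from a
canonical unitary by a central multiplier of the crossed product, and the
Dauns--Hofmann theorem turns this multiplier into the trivializing map. The
same step, read backwards, gives the converse.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the topology of $\Prim(A\rtimes_\alpha G)$, where $\alpha$
is an action of a locally compact abelian group $G$ on a $C^*$-algebra $A$.
The dual group $\hG$ acts on this space, and in good cases the result is a
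principal bundle \cite{pr}. To allow the stabilizers to vary, Raeburn and
Williams \cite{rw88} introduced $\sigma$-trivial spaces. These are
trivial bundles whose fibers are continuously varying quotients of $\hG$.

Echterhoff and Williams \cite[Theorem~4.1]{ew} showed that, for a separable
system, $\sigma$-triviality of $\Prim(A\rtimes_\alpha G)$ amounts to three
conditions. The quasi-orbit space $\Om$ of $\Prim(A)$ must be Hausdorff,
certain subgroups $C_x$ of $G$ must depend continuously on $x\in\Om$, and the
action of these subgroups must be implemented by a generalized Green twisting
map. Their proof rests on an extension to varying subgroups of a theorem of
Olesen and Pedersen \cite[Theorem~2.4]{op}, which describes the crossed
product as an induced algebra. It uses subgroup crossed products,
generalized twisted crossed products, continuity of induction and
restriction, and the transport of twisting maps along Morita equivalences.
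It ends with an appeal to the simplicity criterion of \cite[Theorem~5.7]{op}.

We prove the same theorem (Theorem~\ref{thm:main}) without these tools, and
without separability. Suppose that $\tw$ is a twisting map with domain $N$ and
that $\pi\times U$ is an irreducible representation of $A\rtimes_\alpha G$
with kernel $P$. By Schur's lemma there are scalars $z(P,n)$ such that
\[
U_n=z(P,n)\,\pi(\tw_n)\qquad(n\in N).
\]
The character $z(P,\cdot)$ is the fiber coordinate of $P$. Conversely, if the
coordinates are given, then the same equation defines $\tw$. When the subgroup
varies with $x\in\Om$, the problem is to prove joint continuity of $z$ in one
direction and of $\tw$ in the other. We solve it by pulling $A$ back to the
space of all pairs $(x,n)$. Then $z$ and $\tw$ each become one multiplier, and
their continuity is automatic.

Besides basic facts about $C^*$-bundles and crossed products, we use three
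classical results: the Dauns--Hofmann theorem, Takai duality, and the
continuity of $H\mapsto H^\perp$. They are stated in Section~\ref{sec:2}. No
result of \cite{ew} or \cite{op} is used.

Several of the ideas have a history. The passage between invariant unitaries
implementing an automorphism and central eigenvectors of the dual action is
familiar from the work of Olesen and Pedersen (see \cite{op} and
\cite[\S8.9]{ped}). It depends on Landstad's description of $A$ inside the
multiplier algebra of the crossed product \cite{lan}. Quigg and Raeburn
\cite{qr} treat the Olesen--Pedersen theorem and Landstad duality for
coactions, with a fixed subgroup. Pull-backs and their spectra were studied in
\cite{rw85}. The trivializing map we obtain is the one in
\cite[Proposition~3.8]{ew}. What we add is the use of the pull-back to handle
all the subgroups at once, together with two short topological arguments:
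Lemma~\ref{lem:cont} replaces the continuity of induction, and the proof of
sufficiency in Section~\ref{sec:4} replaces the simplicity criterion.

Section~\ref{sec:2} contains the definitions and two known consequences of
duality, with proofs. In Section~\ref{sec:3} we identify twisting maps with
equivariant maps on the primitive ideal space. The main theorem is deduced in
Section~\ref{sec:4}, which ends with the case of a constant subgroup.

\section{Varying subgroups, duality and twisting maps}\label{sec:2}

Throughout, $G$ is a locally compact abelian group and $(A,G,\alpha)$ is a
$C^*$-dynamical system. We make no countability assumptions. We write $\M(D)$
for the multiplier algebra of a $C^*$-algebra $D$ and $\U(D)$ for the unitary
group of $\M(D)$. Nondegenerate homomorphisms are extended to multipliers
without comment. Note that the irreducible representations of $D$ separate the
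elements of $\M(D)$. Our general reference is \cite{wbook}.

For a locally compact abelian group $L$, let $\Sub(L)$ be the set of its closed
subgroups. Fell's topology on $\Sub(L)$ is generated by the sets
$\{H:H\cap V\ne\emptyset\}$ with $V$ open and $\{H:H\cap K=\emptyset\}$ with
$K$ compact. Hence a map $H$ from any topological space $Y$ to $\Sub(L)$ is
continuous exactly when
\[
Y^H=\{(y,s)\in Y\times L:s\in H_y\}
\]
is closed in $Y\times L$ and the projection $Y^H\to Y$ is open. The first
result we quote is from \cite{w82}; see also \cite{cor}.
\begin{itemize}
\item[(A)] The map $H\mapsto H^\perp$ is a homeomorphism of $\Sub(L)$ onto
$\Sub(\widehat L)$.
\end{itemize}

Let $Y$ be locally compact Hausdorff and let $H:Y\to\Sub(\hG)$ be continuous.
Identifying $(y,\gamma)$ with $(y,\chi)$ whenever $\gamma\chi^{-1}\in H_y$
gives a quotient map
\[
\kappa:Y\times\hG\to Y\times_H\hG;\qquad (y,\gamma)\mapsto[y,\gamma].
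\]
This map is open, because the saturation of an open rectangle $W\times V$ is
the set $\{(y,\gamma):y\in W,\ H_y\cap\gamma^{-1}V\ne\emptyset\}$, which is
open by the continuity of $H$. The equivalence relation is closed, so the
quotient is locally compact Hausdorff. For the action
$\chi\cdot[y,\gamma]=[y,\chi\gamma]$, the orbit space is $Y$ and the stabilizer
of $[y,\gamma]$ is $H_y$. A $\hG$-space is \emph{$\sigma$-trivial} if it is
equivariantly homeomorphic to such a space $Y\times_H\hG$ (see
\cite[Definition~4.2 and Proposition~4.3]{rw88} and \cite[\S\S1--2]{ew}).

From now on we put
\[
B=A\rtimes_\alpha G\qquad\text{and}\qquad X=\Prim(B).
\]
We regard $\M(A)$ as a subalgebra of $\M(B)$, and write $u:G\to\U(B)$ for the
canonical homomorphism. The dual action $\ha$ fixes $\M(A)$ and satisfies
$\ha_\gamma(u_s)=\overline{\gamma(s)}u_s$. Thus
$(\pi\times U)\circ\ha_\gamma^{-1}=\pi\times\gamma U$, and the jointly
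continuous action of $\hG$ on $X$ is given by
$\gamma\cdot\ker(\pi\times U)=\ker(\pi\times\gamma U)$.

Let $\K=\K(L^2(G))$, let $\lambda$ be the regular representation of $G$, and
let $m_\gamma$ be multiplication by $\overline\gamma$ on $L^2(G)$. Represent
$A$ faithfully and nondegenerately on a Hilbert space $\mathcal H$. The regular
representation $\Lambda$ of $B$ on
$L^2(G,\mathcal H)=\mathcal H\otimes L^2(G)$ is given by
\[
(\Lambda(a)\xi)(r)=\alpha_r^{-1}(a)\xi(r)\quad(a\in\M(A)),\qquad
\Lambda(u_s)=1\otimes\lambda_s .
\]
The other two results we quote are Takai duality (\cite{tak}; see also
\cite[\S7.1]{wbook}) and the Dauns--Hofmann theorem \cite[\S4.4]{ped}.
\begin{itemize}
\item[(T)] The pair $(\Lambda,1\otimes m)$ is covariant for $\ha$, and its
integrated form is an isomorphism of $B\rtimes_{\ha}\hG$ onto $A\otimes\K$. It
carries the double dual action to $\beta_s=\alpha_s\otimes\Ad\lambda_s^*$. In
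particular, $\Lambda$ embeds $\M(B)$ in the $\beta$-fixed part of
$\M(A\otimes\K)$.
\item[(DH)] For every $C^*$-algebra $D$, the center of $\M(D)$ is identified
with $C_b(\Prim(D))$ by the rule $\rho(z)=z(\ker\rho)1$ for irreducible $\rho$.
\end{itemize}

The first lemma is a special case of Landstad's description of $\M(A)$
(\cite{lan}; see also \cite[\S2]{kas}).

\begin{lem}\label{lem:fixed}
If $w\in\M(B)$ is fixed by $\ha$ and commutes with every $u_s$, then
$w\in\M(A)$.
\end{lem}

\begin{proof}
The operator $\Lambda(w)$ commutes with all $1\otimes\lambda_s$ and
$1\otimes m_\gamma$. The $\lambda_s$ and $m_\gamma$ together act irreducibly,
by (T) for $A=\mathbb C$. So $\Lambda(w)=t\otimes1$ for an operator $t$ on
$\mathcal H$. Since $t\otimes 1$ is a $\beta$-fixed multiplier of
$A\otimes\K$, the operator $t$ is an $\alpha$-fixed multiplier of $A$.
Therefore $\Lambda(t)=t\otimes1=\Lambda(w)$, and $w=t$.
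\end{proof}

When a group acts on a space $Y$, the \emph{quasi-orbit space} $\Q(Y)$ is the
quotient obtained by identifying points with the same orbit closure. Invariant
open sets are saturated for this relation. Hence the quotient map is open,
$\Q(Y)$ is $T_0$, and the closed subsets of $\Q(Y)$ correspond to the closed
invariant subsets of $Y$. We write
\[
q:\Prim(A)\to\Om=\Q(\Prim(A))\qquad\text{and}\qquad p:X\to\Q(X)
\]
for the quasi-orbit maps of the actions of $G$ and $\hG$. For later use, note
that
\begin{equation}\label{eq:sat}
p^{-1}(p(O))=\hG\cdot O\qquad\text{for every open }O\subseteq X.
\end{equation}
For $x\in\Om$, let $I_x$ be the intersection of the ideals in $q^{-1}(x)$, and
let $\alpha^x$ be the action of $G$ on $A_x=A/I_x$.

For separable systems the next lemma is contained in \cite[Corollary~2.5]{gl}.
The approach to quasi-orbit spaces through lattices of ideals is developed in
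\cite{km}.

\begin{lem}\label{lem:qo}
If one of $\Om$ and $\Q(X)$ is Hausdorff, then the two spaces are homeomorphic,
and can be identified so that $p^{-1}(x)=\Prim(A_x\rtimes_{\alpha^x}G)$ for all
$x\in\Om$.
\end{lem}

\begin{proof}
As for any dynamical system, $I\mapsto I\rtimes G$ is an order embedding on
invariant ideals. Its range consists of all the $\ha$-invariant ideals of $B$.
Indeed, if $J$ is such an ideal, then (T) carries $J\rtimes\hG$ to a
$\beta$-invariant ideal, which has the form $I\otimes\K$ with $I$ invariant. By
(T) for $I$, this is also the image of $(I\rtimes G)\rtimes\hG$, so
$J=I\rtimes G$. Taking hulls, we get an isomorphism between the lattices of
closed subsets of $\Om$ and of $\Q(X)$.

In either space, the closure of a point is irreducible. The irreducible closed
sets of a Hausdorff space are singletons, and so are minimal among nonempty
closed sets. By the lattice isomorphism, point closures are therefore minimal
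in both spaces. As both spaces are $T_0$, their singletons are exactly their
minimal nonempty closed sets. So the lattice isomorphism is induced by a
homeomorphism. Under it, $p^{-1}(x)$ is the hull of $I_x\rtimes G$, and
$B/(I_x\rtimes G)=A_x\rtimes_{\alpha^x}G$.
\end{proof}

Suppose that $\Om$ is Hausdorff. Since $q$ is continuous and open, $\Om$ is
locally compact, and $A$ is the algebra $\Gamma_0(E)$ of continuous sections
vanishing at infinity of a $C^*$-bundle $E$ over $\Om$ with fibers $A_x$
\cite{lee}. Here $a(x)=a+I_x$.

\begin{definition}[{\cite[Definition~2.7]{ew}}]\label{def:twist}
Let $N:\Om\to\Sub(G)$ be continuous. A \emph{generalized Green twisting map}
with domain $\Om^N$ is a family of unitaries $\tw^x_n\in\U(A_x)$, indexed by
$(x,n)\in\Om^N$, with the following properties.
\begin{enumerate}
\item For each $x$, the map $n\mapsto\tw^x_n$ is a homomorphism, and
$\alpha^x_n=\Ad\tw^x_n$ and $\alpha^x_s(\tw^x_n)=\tw^x_n$ for all $n\in N_x$
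and $s\in G$.
\item For each $a\in A$, both $\tw^x_na(x)$ and $a(x)\tw^x_n$ are continuous
$E$-valued functions of $(x,n)\in\Om^N$.
\end{enumerate}
\end{definition}

By (2), each $\tw^x$ is strictly continuous. So it is a twisting map for
$(A_x,G,\alpha^x)$ in the ordinary sense of Green \cite{green}.

\section{Twisting maps and equivariant maps}\label{sec:3}

In this section $\Om$ is Hausdorff and $N:\Om\to\Sub(G)$ is continuous. We view
$p$ as a map onto $\Om$ by Lemma~\ref{lem:qo}. If $\pi\times U$ is an
irreducible representation of $B$ with kernel $P$, then $\pi$ factors through
$A_{p(P)}$, and we use the same letter for the representation of this quotient.
A map $R:X\to\Om\times_{N^\perp}\hG$ is said to be \emph{over $\Om$} if the
first coordinate of $R(P)$ is always $p(P)$.

The following theorem takes the place of \cite[Theorem~3.1]{ew}. It is a form
of the equivalence of the first two conditions there. The third condition, on
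induced algebras, will not be needed.

\begin{thm}\label{thm:twist}
There is a bijection between the generalized Green twisting maps $\tw$ with
domain $\Om^N$ and the continuous $\hG$-equivariant maps
$R:X\to\Om\times_{N^\perp}\hG$ over $\Om$. It is determined by the relation
\begin{equation}\label{eq:key}
U_n=\gamma(n)\,\pi(\tw^x_n)\qquad(n\in N_x),
\end{equation}
where $\pi\times U$ is any irreducible representation of $B$ and
$R(\ker(\pi\times U))=[x,\gamma]$.
\end{thm}

We prepare for the proof by expressing the continuity of $R$ and of $\tw$ in
terms of multipliers. Put
\[
\tX=X^{N\circ p}=\{(P,n)\in X\times G:n\in N_{p(P)}\}.
\]
Since $\hG/N_x^\perp=\widehat{N_x}$, a map $R$ over $\Om$ is the same thing as
a function $z:\tX\to\T$ such that each $z(P,\cdot)$ is a continuous character
of $N_{p(P)}$. The two are related by
\begin{equation}\label{eq:z}
R(P)=[p(P),\gamma]\iff z(P,\cdot)=\gamma|_{N_{p(P)}},
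\end{equation}
and $R$ is equivariant exactly when
\begin{equation}\label{eq:eigen}
z(\gamma\cdot P,n)=\gamma(n)z(P,n)\qquad(\gamma\in\hG,\ (P,n)\in\tX).
\end{equation}

\begin{lem}\label{lem:cont}
If $R$ and $z$ are related by \eqref{eq:z}, then $R$ is continuous if and only
if $z$ is.
\end{lem}

\begin{proof}
Suppose that $R$ is continuous. Let $(P,n)\in\tX$, $R(P)=[x,\gamma]$ and
$\varepsilon>0$. Choose open sets $V\ni\gamma$ and $V'\ni n$ with
$|\chi(s)-\gamma(n)|<\varepsilon$ for $\chi\in V$ and $s\in V'$. Then $z$ is
within $\varepsilon$ of $z(P,n)$ at all points of $\tX$ in the open set
$R^{-1}(\kappa(\Om\times V))\times V'$.

Now suppose that $z$ is continuous, and let $L_P\in\Sub(G\times\T)$ be the
graph of the character $z(P,\cdot)$. Then $X^L$ is the graph of $z$. So it is
closed in $X\times G\times\T$ and projects openly to $X$, because $\tX$ is
closed in $X\times G$ and projects openly to $X$. Thus $P\mapsto L_P$ is
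continuous. By (A), so is $P\mapsto L_P^\perp\in\Sub(\hG\times\mathbb Z)$. Now
$(\gamma,-1)\in L_P^\perp$ means precisely that $R(P)=[p(P),\gamma]$. Hence,
for open $W\subseteq\Om$ and $V\subseteq\hG$, the set
\[
R^{-1}(\kappa(W\times V))=
p^{-1}(W)\cap\{P:L_P^\perp\cap(V\times\{-1\})\ne\emptyset\}
\]
is open. The sets $\kappa(W\times V)$ form a base, so $R$ is continuous.
\end{proof}

Let $\tA$ be the pull-back of $A$ to $\Om^N$. This is the $C^*$-algebra of
continuous functions $f:\Om^N\to E$ which vanish at infinity and satisfy
$f(x,n)\in A_x$. Consider the homomorphism
\[
\theta:C_0(G,A)\to\tA;\qquad\theta(F)(x,n)=F(n)(x).
\]
It is a module map for the pointwise actions of $C_0(\Om\times G)$. Its range
is therefore a closed $C_0(\Om^N)$-submodule, and the elements of the range take
every value in every fiber. A partition of unity shows that $\theta$ is onto.
So the pointwise action of $G$ on $C_0(G,A)$ descends to a strongly continuous
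action $\tilde\alpha_s(f)(x,n)=\alpha^x_s(f(x,n))$ on $\tA$. Put
$\tB=\tA\rtimes_{\tilde\alpha}G$.

\begin{lem}\label{lem:pull}
\leavevmode
\begin{enumerate}
\item The elements of $\U(\tA)$ are exactly the families of unitaries
$\tw^x_n\in\U(A_x)$ which satisfy Definition~\textup{\ref{def:twist}(2)},
acting pointwise.
\item The irreducible representations of $\tB$ are the representations
\[
\pi_n\times U,\qquad\pi_n(f)=\pi\bigl(f(p(P),n)\bigr),
\]
where $\pi\times U$ is an irreducible representation of $B$ with kernel $P$ and
$n\in N_{p(P)}$. The map $\ker(\pi_n\times U)\mapsto(P,n)$ is a homeomorphism
of $\Prim(\tB)$ onto $\tX$.
\item There is a $v\in\U(\tB)$ with $(\pi_n\times U)(v)=U_n$ for all these
representations.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Such a family multiplies the elements $\theta(\varphi\otimes a)$, with
$\varphi\in C_c(G)$ and $a\in A$, into $\tA$ from either side. These elements
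span a dense subspace, so the family defines a unitary multiplier. Conversely,
evaluating a unitary multiplier at the points of $\Om^N$ gives a family of
unitaries. It satisfies the continuity condition because $(x,n)\mapsto a(x)$
agrees near any given point with some $\theta(\varphi\otimes a)$.

(2) By means of $\theta$, the algebra $\tB$ is a quotient of
$C_0(G,A)\rtimes G=C_0(G,B)$. The latter has primitive ideal space $X\times G$,
and its irreducible representations are the maps
$F\mapsto(\pi\times U)(F(n))$ with $\pi\times U$ irreducible and $n\in G$. Such
a representation factors through $\tB$ exactly when $\pi(F(n))=0$ for all
$F\in\ker\theta$. Let $x=p(\ker(\pi\times U))$, so that $\pi(F(n))$ depends
only on $F(n)(x)$. If $n\in N_x$, the condition holds. If $n\notin N_x$, choose
$\psi\in C_0(\Om\times G)$ vanishing on $\Om^N$ with $\psi(x,n)=1$, and choose
$F\in C_0(G,A)$ with $\pi(F(n))\neq0$. Then $\psi F\in\ker\theta$ violates the
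condition. Thus $\Prim(\tB)$ is the closed subspace $\tX$ of $X\times G$.

(3) The strictly continuous function $n\mapsto u_n$ is a unitary multiplier of
$C_0(G,B)$. Let $v$ be its image in $\M(\tB)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Below, $\pi\times U$ runs through the irreducible representations of $B$, with
$P=\ker(\pi\times U)$, $x=p(P)$ and $n\in N_x$.

Let $\tw$ be a generalized Green twisting map. By Lemma~\ref{lem:pull}(1) it is
an element of $\U(\tA)\subseteq\U(\tB)$, so we can form $z=v\tw^*$. The operator
\[
(\pi_n\times U)(z)=U_n\pi(\tw^x_n)^*
\]
commutes with $\pi(A_x)$, since $U_n$ and $\pi(\tw^x_n)$ both implement
$\alpha^x_n$. It commutes with $U(G)$, since $G$ is abelian and $\tw^x_n$ is
$\alpha^x$-fixed. So it is a scalar. It follows that $z$ is central in
$\M(\tB)$. By (DH) and Lemma~\ref{lem:pull}(2), $z$ is a continuous function
$\tX\to\T$, and
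\begin{equation}\label{eq:keyz}
U_n=z(P,n)\,\pi(\tw^x_n).
\end{equation}
Since $U$ and $\tw^x$ are homomorphisms, $z(P,\cdot)$ is a character. Replacing
$U$ by $\gamma U$ in \eqref{eq:keyz} gives \eqref{eq:eigen}. So \eqref{eq:z}
defines an equivariant map $R$ over $\Om$ which satisfies \eqref{eq:key}, and
$R$ is continuous by Lemma~\ref{lem:cont}.

Conversely, let $R$ be given, and define $z$ by \eqref{eq:z}. By
Lemma~\ref{lem:cont} and (DH), $z$ is a central unitary in $\M(\tB)$. Put
$\tw=z^*v$. Then $(\pi_n\times U)(\tw)=\overline{z(P,n)}U_n$ commutes with
$U(G)$, so $\tw$ commutes with the canonical image of $G$ in $\M(\tB)$. By
\eqref{eq:eigen},
\[
(\pi_n\times\gamma U)(\tw)=\overline{z(\gamma\cdot P,n)}\,\gamma(n)U_n
=(\pi_n\times U)(\tw),
\]
so $\tw$ is fixed by the dual action on $\tB$. Lemma~\ref{lem:fixed}, applied
to $(\tA,G,\tilde\alpha)$, shows that $\tw\in\U(\tA)$. Thus $\tw$ is a family
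satisfying Definition~\ref{def:twist}(2), and \eqref{eq:keyz} holds. As
$z(P,\cdot)$ is a character and $(\pi,U)$ is covariant, \eqref{eq:keyz} shows
that the identities in Definition~\ref{def:twist}(1) hold after applying $\pi$.
For fixed $x$, these representations $\pi$ separate the elements of
$\M(A_x)\subseteq\M(A_x\rtimes_{\alpha^x}G)$. So the identities themselves
hold, and $\tw$ is a generalized Green twisting map.

Finally, \eqref{eq:key} determines each of $\tw$ and $R$ from the other, so the
two constructions are mutually inverse.
\end{proof}

\section{Main Theorem}\label{sec:4}

Following \cite[\S5]{op} and \cite{ew}, we let $\ttg(\alpha^x)$ be the group of
all $\gamma\in\hG$ which fix every primitive ideal of
$A_x\rtimes_{\alpha^x}G$. It is closed, because the dual action is strongly
continuous and ideals are closed. For separable systems, the following is
\cite[Theorem~4.1]{ew}.

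\begin{thm}\label{thm:main}
Let $\alpha$ be an action of a locally compact abelian group $G$ on a
$C^*$-algebra $A$. The dual action makes $\Prim(A\rtimes_\alpha G)$ a
$\sigma$-trivial $\hG$-space if and only if
\begin{enumerate}
\item the quasi-orbit space $\Om$ of $\Prim(A)$ is Hausdorff;
\item the map $C:\Om\to\Sub(G)$ given by $C_x=\ttg(\alpha^x)^\perp$ is
continuous; and
\item $(A,G,\alpha)$ has a generalized Green twisting map with domain $\Om^C$.
\end{enumerate}
When these conditions hold, $\Prim(A\rtimes_\alpha G)$ is equivariantly
homeomorphic to $\Om\times_{C^\perp}\hG$.
\end{thm}

\begin{proof}[Proof of necessity]
Identify $X$ with $Y\times_H\hG$, where $Y$ is locally compact Hausdorff and
$H$ is continuous. The orbits are closed, so $\Q(X)=Y$. By Lemma~\ref{lem:qo}
we may identify $Y$ with $\Om$, which proves~(1). Every point of
$\Prim(A_x\rtimes_{\alpha^x}G)=p^{-1}(x)$ has stabilizer $H_x$. Hence
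$C_x=H_x^\perp$, and (2) follows from~(A). Now $X=\Om\times_{C^\perp}\hG$, and
Theorem~\ref{thm:twist}, applied to the identity map, gives~(3).
\end{proof}

\begin{proof}[Proof of sufficiency]
Theorem~\ref{thm:twist} provides a continuous equivariant map
$R:X\to\Om\times_{C^\perp}\hG$ over $\Om$. It is surjective, since $p$ is
surjective and $\hG$ is transitive on each fiber of the target. We claim that
every open subset of $X$ is the preimage under $R$ of an open set. Since $X$ is
$T_0$, the claim implies that $R$ is injective, and hence that it is a
homeomorphism.

Let $O\subseteq X$ be open, let $P\in O$, and write $R(P)=[x,\chi]$. By the
continuity of the action and of $R$, there are open neighborhoods $V$ of $\chi$
and $O'$ of $P$ with
\[
VV^{-1}\cdot O'\subseteq O\qquad\text{and}\qquad
R(O')\subseteq\kappa(\Om\times V).
\]
The set $\kappa(p(O')\times V)$ is an open neighborhood of $R(P)$, and it
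suffices to show that its preimage lies in $O$.

Suppose that $R(Q)=[y,\eta]$ with $y\in p(O')$ and $\eta\in V$. By
\eqref{eq:sat}, $Q=\gamma\cdot Q'$ for some $\gamma\in\hG$ and $Q'\in O'$. Then
$R(Q')=[y,\zeta]$ for some $\zeta\in V$, and equivariance gives
$\gamma\in\eta\zeta^{-1}C_y^\perp$. But $C_y^\perp=\ttg(\alpha^y)$ fixes $Q'$,
because $Q'\in p^{-1}(y)=\Prim(A_y\rtimes_{\alpha^y}G)$. Therefore
$Q=\eta\zeta^{-1}\cdot Q'\in O$.
\end{proof}

\begin{remark}
As in \cite[Remark~4.2]{ew}, when the conditions of the theorem hold,
$C_x^\perp$ is the Connes spectrum $\Gamma(\alpha^x)$. Indeed, by
\cite[\S8.11]{ped}, $\gamma\in\Gamma(\alpha^x)$ if and only if
$O\cap\gamma\cdot O\neq\emptyset$ for every nonempty open subset $O$ of
$\Prim(A_x\rtimes_{\alpha^x}G)$. Here that space is the Hausdorff group
$\hG/C_x^\perp$, on which $\gamma$ acts by translation.
\end{remark}

We end with the case of a constant subgroup. For separable systems it is stated
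in \cite[Corollary~4.7]{ew}.

\begin{cor}
Let $N$ be a closed subgroup of $G$. Then $\Prim(A\rtimes_\alpha G)$ is
equivariantly homeomorphic to $Y\times\widehat N$ for some locally compact
Hausdorff space $Y$ if and only if $\Om$ is Hausdorff,
$\ttg(\alpha^x)=N^\perp$ for every $x\in\Om$, and $(A,G,\alpha)$ has an
ordinary Green twisting map with domain $N$.
\end{cor}

\begin{proof}
For the constant map $x\mapsto N$ we have
$\Om\times_{N^\perp}\hG=\Om\times\widehat N$, and $\theta$ identifies $\tA$
with $C_0(N,A)$. The unitary multipliers of $C_0(N,A)$ are the strictly
continuous maps $N\to\U(A)$. By Lemma~\ref{lem:pull}(1), the generalized
twisting maps with domain $\Om\times N$ are therefore the ordinary ones with
domain $N$. Since every stabilizer in $Y\times\widehat N$ is $N^\perp$, the
result follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
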